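\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\ar}{\operatorname{Area}}
\newcommand{\I}{{\mathrm I}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{que}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{The area cone of a real K3-surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holomorphic symplectic form of a real K3-surface $X$ assigns areas, up to a common factor, to the connected components of the real locus $\R X$. Itenberg and Mikhalkin showed that, in the presence of a suitable polarization, the area of the non-spherical component exceeds the total area of a certain number of spherical components.

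We find all possible collections of areas in every deformation class of real K3-surfaces, polarized or not. If $\R X$ has one non-spherical component, they form a cone cut out of the positive orthant by at most three explicit linear inequalities. In particular, the non-spherical component is always larger than all the spheres together, and it is more than three times larger if its genus is at least four.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a {\em real K3-surface}, that is, a complex K3-surface, not necessarily algebraic, equipped with an anti-holomorphic involution $\sigma$. We assume that the fixed point set $\R X$ of $\sigma$ is non-empty. Choose a holomorphic symplectic form $\Omega=\alpha+i\beta$ with $\sigma^*\Omega=\bar\Omega$; it is unique up to a real factor. The restriction of $\alpha$ to $\R X$ is an area form. We orient $\R X$ by $\alpha$ and put $\ar(K)=\int_K\alpha>0$ for each connected component $K\subset\R X$.

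We recall the classification of real K3-surfaces, due to Kharlamov \cite{Kha} and Nikulin \cite{Nik}; see also \cite{DIK}. One says that $X$ is of {\em type I} if $[\R X]=0\in H_2(X;\Z_2)$, and of {\em type II} otherwise. The deformation class of $X$ is determined by its type and the topology of $\R X$. The real locus is a pair of tori, a union of spheres, or a union
\[
\R X=N\sqcup S_1\sqcup\dots\sqcup S_k
\]
of a surface $N$ of genus $b\ge1$ and $k$ spheres. The comparison of areas is interesting only in the last case with $k\ge1$ (see Remark \ref{others}). Then $k\le9$, and
\[
b\le 10,\,7,\,6,\,6,\,6,\,3,\,2,\,2,\,2\qquad\text{for } k=1,\dots,9,\text{ respectively}.
\]
The pairs $(b,k)$ with $b,k\ge1$ that occur with both types are
\begin{equation}\label{double}
(1,4),\quad (1,8),\quad (2,5),\quad (3,2),\quad (4,3),\quad (5,4),\quad (6,1).
\end{equation}
For these pairs we denote the class of type I by $(b,k)_\I$.

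The areas of components were first compared by Itenberg and Mikhalkin \cite{IM}. Following them, we call the linear system of a smooth connected real curve $C\subset X$ of genus $g>0$ a {\em polarization}, and call it {\em non-contractible} if $[\R C]\ne0\in H_1(\R X;\Z_2)$. Their main theorem, proved by means of simple Harnack curves, says that
\begin{equation}\label{old}
\ar(N)>\ar(S_1)+\dots+\ar(S_{k+1-g})
\end{equation}
if $X$ has a non-contractible polarization of genus $g\le k$. Without a polarization they show that $N$ is larger than any collection of at most $b$ spheres, and they derive a quadratic inequality from the signature of the intersection form \cite[Propositions 2.4 and 2.1]{IM}. We know of no later improvement of these bounds.

In this paper we determine which areas actually occur. A deformation of $X$, {\em i.e.}, a path of real K3-surfaces starting at $X$, carries along any numbering of the real components. The {\em area cone} $\AAA(X)$ is the set of vectors
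\[
(y,x_1,\dots,x_k)=(\ar(N),\ar(S_1),\dots,\ar(S_k))
\]
obtained from all deformations of $X$ and all choices of $\Omega$. A deformation {\em preserves} a polarization $|C|$ if $[C]$ is the class of a polarization on every surface of the path.

\begin{theorem}\label{main}
Let $X$ be a real K3-surface whose real locus consists of a surface $N$ of genus $b\ge1$ and $k\ge1$ spheres. Then, for a suitable numbering of the spheres, $\AAA(X)$ is the set of all vectors with positive coordinates such that
\[
y>c_1x_1+\dots+c_kx_k
\]
for each vector $c$ assigned to $X$ by Table \ref{answer}. If $X$ is polarized, then every vector of $\AAA(X)$ is attained by a deformation preserving the polarization.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
class of $X$ & vectors $c$\\ \hline
$b=1$ & $(1,\dots,1)$\\
$b\ge2$, $k=1$ & $(\min\{b-1,3\})$\\
$b=2$, $k=2$ & $\frac12(1,3)$, \ $\frac12(3,1)$\\
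$b=2$, $3\le k\le9$ & $(1,3,\dots,3,1)$, \ $\frac13(1,3,\dots,2k-3,5)$, \ $\frac13(5,2k-3,\dots,3,1)$\\
$b=3$, $2\le k\le5$ & $(1,3,\dots,2k-3,3)$, \ $(3,\dots,3,1)$\\
$b=3$, $k=6$ & $(1,3,5,7,9,3)$, \ $\frac13(11,9,7,5,3,1)$\\
$b\ge4$, $k\ge2$ & $c_j=3+2(b-3)(j-1)$ for $j<k$, \ $c_k=2b-5$\\ \hline
$(1,4)_\I$ & $(3,1,1,1)$\\
$(2,5)_\I$ & $(1,3,5,3,1)$, \ $\frac15(1,3,5,7,9)$, \ $\frac15(9,7,5,3,1)$\\
$(3,2)_\I$ & $(2,0)$, \ $(0,2)$\\
$(4,3)_\I$ & $(1,3,5)$, \ $(5,3,1)$\\
$(5,4)_\I$ & $(3,9,7,5)$\\
$(6,1)_\I$ & $(5)$
\end{tabular}
\medskip
\caption{The upper part applies to all classes other than the six listed in the lower part. The string $1,3,\dots,2k-3$ consists of the first $k-1$ odd numbers.}\label{answer}
\end{table}

\begin{corollary}\label{sum}
Under the hypotheses of Theorem \ref{main}, we have
\[
\ar(N)>\kappa\sum_{j=1}^k\ar(S_j),\qquad
\kappa=\begin{cases}1&\text{if } b\le2,\\ 2&\text{if } b=3,\\ 3&\text{if } b\ge4,\end{cases}
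\]
except that $\kappa=1$ for $(3,2)_\I$ and $\kappa=5$ for $(6,1)_\I$. The constant $\kappa$ is optimal in every deformation class, polarized or not.
\end{corollary}

Thus \eqref{old} holds with all $k$ spheres on the right and with no polarization. This particular statement has a short proof, given in Section \ref{s-quot}.

Our starting point is Donaldson's trick \cite{Don,DIK}, which makes $\sigma$ holomorphic. Its use for comparing areas comes from \cite[Section 2]{IM}, where it is credited to the referee of that paper. In Section \ref{s-def} we identify $\AAA(X)$ with a projection of the ample cone of the quotient surface. We compute this projection from an elliptic pencil if $b=1$ (Section \ref{s-torus}) and from toric models if $b\ge2$ (Sections \ref{s-models} and \ref{s-proof}). For standard facts on K3-surfaces, cones of divisors and toric surfaces we refer to \cite{BHPV,Huy}, \cite{Laz} and \cite{Ful}, respectively.

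\section{Area inequalities from the quotient surface}\label{s-quot}
We identify $H_2(X)$ with $H^2(X)$ and write $H^\pm\subset H^2(X;\R)$ for the $(\pm1)$-eigenspaces of $\sigma^*$. Take a K\"ahler class in $H^-$ of square $[\alpha]^2$. By Yau's theorem \cite{Yau}, it contains a unique K\"ahler form $\omega$ with $\omega^2=\alpha^2=\beta^2$, and uniqueness gives $\sigma^*\omega=-\omega$. Let $X'$ be the hyperk\"ahler rotation of $X$ with holomorphic form $\beta+i\omega$ and K\"ahler form $\alpha$. On $X'$ the involution $\sigma$ is holomorphic, and $\R X$ with our orientation is a smooth complex curve.

The space $H^+$ is orthogonal to $\beta$ and $\omega$, so it is spanned by divisor classes of $X'$. It contains $[\alpha]$. Hence $X'$ is projective and the intersection form on $H^+$ has exactly one positive square. Let $\KK\subset H^+$ be the cone of invariant K\"ahler (equivalently, ample) classes of $X'$.

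The quotient $Y=X'/\sigma$ is a smooth projective surface with $b_1(Y)=0$. The projection $\rho:X'\to Y$ identifies $H^2(Y;\R)$ with $H^+$ and the ample cone of $Y$ with $\KK$. Its branch curve $B=\rho(\R X)$ has class $-2K_Y$. We use the same letters for the components of $\R X$ and of $B$. On $Y$ we have $S_j^2=-4$ and $N^2=4b-4$. Let $A$ be the linear map that evaluates a class on the components:
\[
A(\lambda)=(\lambda.N,\ \lambda.S_1,\dots,\lambda.S_k).
\]
Since $A(\rho^*\lambda)=A(\lambda)$, it may be computed on $X'$ or on $Y$. The vector of areas of $X$ is $A([\alpha])$.

The construction is reversible. If $Y$ is a smooth rational surface and $B\in|-2K_Y|$ is a smooth curve, then the double covering branched along $B$ is a K3-surface $X'$, and the deck involution changes the sign of its holomorphic form $\beta+i\omega$. Choose an invariant K\"ahler form $\alpha$ with $\alpha^2=\beta^2$. Then $\alpha+i\beta$ defines a real K3-surface, which we call {\em associated} with $(Y,B)$. Such pairs are known as right DPN pairs, see \cite{AN}.

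\begin{prop}\label{easy}
If $b\ge1$ and $k\ge1$, then $\ar(N)>\sum_{j=1}^k\ar(S_j)$.
\end{prop}
\begin{proof}
Since $H^1(Y,K_Y)=0$, the residue map $H^0(Y,K_Y+N)\to H^0(N,K_N)\neq0$ is surjective. Thus the class
\[
N-\sum_j S_j=2N-B=2(K_Y+N)
\]
is effective. It is non-zero, as its product with $S_1$ equals $4$. Therefore the ample class corresponding to $[\alpha]$ is positive on it.
\end{proof}

\section{Areas and deformations of $X$}\label{s-def}
Call an integral class of square $-2$ in $H^+$ a {\em root}. By the Riemann--Roch theorem, a root or its opposite is effective on $X'$, so no root is orthogonal to $[\alpha]$. The hyperplanes orthogonal to the roots divide $\{\xi\in H^+\mid\xi^2>0\}$ into open convex chambers. Let $\CC$ be the chamber containing $[\alpha]$. Then $\KK\subset\CC$. The two cones may differ, because of walls orthogonal to classes of square $-4$, cf.\ \cite[Chapter 2]{AN}, but this does not affect the areas.

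\begin{lem}\label{chamber}
We have $A(\KK)=A(\CC)$.
\end{lem}
\begin{proof}
Fix an integral class $h\in\KK$. Among the integral classes of $\CC$ with a given image under $A$, choose a class $\xi$ for which the positive integer $\xi.h$ is minimal. We claim that $\xi$ is nef.

Otherwise $\xi.\Gamma<0$ for an irreducible curve $\Gamma\subset X'$, and $\Gamma^2=-2$ by the Hodge index theorem. Since $\xi$ is positive on effective roots, $\sigma(\Gamma)\ne\Gamma$. The effective class $u=[\Gamma]+[\sigma(\Gamma)]\in H^+$ satisfies $\xi.u<0$. For the same two reasons, $u^2<0$ and $u^2\ne-2$. As $u^2=-4+2\,\Gamma.\sigma(\Gamma)$, the curves $\Gamma$ and $\sigma(\Gamma)$ are disjoint. Hence they miss the fixed locus, and $A(u)=0$.

The reflection of $H^+$ in $u^\perp$ is $r(\eta)=\eta+(\eta.\Gamma)u$. It preserves integrality and fixes a point of the segment $[\xi,h]\subset\CC$, so $r(\CC)=\CC$. But $A(r(\xi))=A(\xi)$ and $r(\xi).h<\xi.h$, a contradiction.

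Rational rays are dense in $\CC$, so the claim gives $A(\KK)\subset A(\CC)\subset\overline{A(\KK)}$. Both $A(\KK)$ and $A(\CC)$ are convex and open in $A(H^+)$. Thus they coincide.
\end{proof}

\begin{prop}\label{ample}
The cone $\AAA(X)$ is the image under $A$ of the ample cone of $Y$.
\end{prop}
\begin{proof}
Trivialize a deformation $X_t$ as a family of smooth manifolds with involution, and choose $\Omega_t=\alpha_t+i\beta_t$ continuously. The orientation of $\R X$ does not change. The class $[\alpha_t]$ is never orthogonal to a root, so it stays in $\CC$. Thus $\AAA(X)\subset A(\CC)=A(\KK)$.

Conversely, let $\xi\in\KK$, rescaled so that $\xi^2=[\alpha]^2$. Join $[\alpha]$ to $\xi$ by a smooth path $\xi_t\in\KK$ of classes of constant square. Let $\alpha_t\in\xi_t$ be the unique K\"ahler form on $X'$ with $\alpha_t^2=\beta^2$. It is $\sigma$-invariant and depends smoothly on $t$, and $\alpha_0=\alpha$. Rotating back, we get real K3-surfaces $X_t$ with holomorphic forms $\alpha_t+i\beta$ and K\"ahler form $\omega$. This deformation ends at a surface with the vector of areas $A(\xi)$.
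\end{proof}

\begin{prop}\label{polar}
If $|C|$ is a polarization of $X$, then every vector of $\AAA(X)$ is attained by a deformation preserving $|C|$.
\end{prop}
\begin{proof}
We have $[C]\in H^-$. By the local Torelli theorem, a small real deformation can move $[\beta]$ to any nearby point of $H^-\cap[C]^\perp$. Since $H^1(X,\mathcal O(C))=0$, the smooth real curve $C$ follows such a deformation. So we may assume that the only rational classes of $H^-$ orthogonal to $[\beta]$ are the multiples of $[C]$.

Now take the deformation $X_t$ from the second half of the previous proof, in which $\beta$ and $\omega$ are constant. The class $[C]$ is represented by a real line bundle $L_t$ on $X_t$, and $h^0(L_t)\ge g+1\geq2$ because $[C].[\omega]>0$. The class of every real curve in $X_t$ is a positive multiple of $[C]$. Applying this to the sum of an irreducible curve and its conjugate, we see that $L_t$ is nef.

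Let $g\ge2$. If $|L_t|$ had base points, its fixed part would be a single $(-2)$-curve, see \cite{SD} or \cite[Chapter 2]{Huy}. This curve would be real, which is impossible. Let $g=1$. Then $[C]$ is primitive. The classes of the fixed and the moving parts of $|L_t|$ are non-negative multiples of $[C]$, so there is no fixed part, and there are no base points since $L_t^2=0$. In both cases a general real member of $|L_t|$ is smooth by Bertini's theorem. It is connected, because $L_t^2>0$ in the first case and $[C]$ is primitive in the second.
\end{proof}

The class $[\R C]$ is dual to $w_1(\R L_t)$, so a non-contractible polarization remains non-contractible during this deformation.

\section{Real K3-surfaces with a torus component}\label{s-torus}
Let $b=1$ and $k\ge1$. Then $N$ is a smooth fiber of a $\sigma$-equivariant elliptic fibration $X'\to\pp^1$. The involution acts by $-1$ on the normal bundle of each fixed curve, so its action on the base is non-trivial. Choose a coordinate $z$ on the base with $\sigma^*z=-z$ and $N=\{z=\infty\}$. All the spheres lie in the fiber $F=\{z=0\}$. Since $z$ is anti-invariant, the multiplicity $m_j$ of $S_j$ in $F$ is odd.

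\begin{lem}\label{fiber}
We have $\AAA(X)=\{(y,x)\mid x_j>0,\ y>\sum m_jx_j\}$.
\end{lem}
\begin{proof}
The spheres are disjoint and have negative squares, so $F$ has other components as well. Since $[N]=[F]$, the inequalities hold on $A(\KK)$.

Given $(y,x)$ satisfying them, assign positive degrees to the components of all reducible fibers so that $S_j$ gets degree $x_j$ and each fiber gets total degree $y$. By Zariski's lemma, the only linear relations among these components come from the equality of the classes of the fibers. Hence the degrees are realized by a real divisor class $\xi$. This class is relatively ample, so $\xi+n[N]$ is ample for large $n$. Its average under $\sigma$ lies in $\KK$ and is mapped by $A$ to $(y,x)$.
\end{proof}

\begin{prop}\label{torus}
For $b=1$, the cone $\AAA(X)$ is given by Table \ref{answer}.
\end{prop}
\begin{proof}
Suppose that $m_j\ge3$ for some $j$. By Kodaira's classification, $F$ is of type $IV^*$, $III^*$ or $II^*$. The involution preserves $S_j$ and the components adjacent to it. In each of the three dual graphs this forces it to preserve all components. At a point where two components meet, $d\sigma$ has eigenvalues $1$ and $-1$, so exactly one of the two is fixed pointwise. The trivalent component has three fixed points, so it is fixed pointwise and its multiplicity is odd. This multiplicity is $3$, $4$ or $6$, respectively. Thus $F$ is of type $IV^*$, $k=4$ and $m=(3,1,1,1)$. The other components have multiplicity $2$, so $[N]\equiv\sum[S_j]\bmod2$, and $X$ belongs to $(1,4)_\I$.

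Since $(1,4)_\I$ is a single deformation class, it remains to see that $m_j=3$ occurs. Take a smooth plane cubic and three lines transverse to it through a point outside it. Blow up the nine double points and the triple point of this sextic, and then the three points where the last exceptional curve meets the lines. Let $N$, $S_1$ and $S_2,S_3,S_4$ be the proper transforms of the cubic, of that exceptional curve and of the lines. They are disjoint, and their sum lies in $|-2K|$. The class $N-3S_1-S_2-S_3-S_4$ is effective, so $m_1\ge3$ for the associated real K3-surface.
\end{proof}

\section{Nodal models and their nef classes}\label{s-models}
From now on $b\ge2$ and $k\ge1$. We write $\langle c,x\rangle=\sum c_jx_j$ and $\bar x=(x_k,\dots,x_1)$, and denote the standard basis of $\R^k$ by $e_1,\dots,e_k$. For $x\in\R^k_{\ge0}$ put
\[
\varphi(x)=\inf\{\lambda.N\mid \lambda\in H^2(Y;\R)\text{ is nef},\ \lambda.S_j=x_j\text{ for all }j\}.
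\]
Such classes $\lambda$ exist: if $h$ is ample and $h.S_j\ge x_j$ for all $j$, take
\begin{equation}\label{exist}
\lambda=h+\tfrac14\sum_j(h.S_j-x_j)S_j.
\end{equation}
The function $\varphi$ is convex and homogeneous of degree one.

\begin{lem}\label{epi}
We have $\AAA(X)=\{(y,x)\mid x_j>0,\ y>\varphi(x)\}$.
\end{lem}
\begin{proof}
The class $N$ is nef, and $A(N)=(4b-4,0,\dots,0)$. Hence the image of the nef cone contains $\{x\ge0,\ y>\varphi(x)\}$ and is contained in $\{x\ge0,\ y\ge\varphi(x)\}$. In particular, $A$ is surjective, so it maps the interior of the nef cone onto the interior of this image. Now apply Proposition \ref{ample}.
\end{proof}

It suffices to compute $\varphi$ for one surface in each deformation class. We obtain these surfaces by resolving singular anti-bicanonical curves. This is a standard way to present right DPN pairs, see \cite{AN,Ma} and the related constructions in \cite{Nak}.

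\begin{defn}
A {\em model} is a smooth rational surface $T$ together with a simple normal crossing curve $M+D_1+\dots+D_k\in|-2K_T|$, where the component $M$ has genus $b\ge2$ and the components $D_j$ are rational. A vector $c\in\R^k_{\ge0}$ is {\em admissible} if $M=\sum c_jD_j$ in $H^2(T;\R)$, and $c_j\ge1$ whenever $M.D_j>0$.
\end{defn}

Let $\pi:Y\to T$ be the blow-up of all nodes of this curve. The proper transforms $N,S_1,\dots,S_k$ of $M,D_1,\dots,D_k$ form a smooth curve in $|-2K_Y|$. So a model has an associated real K3-surface $X$ with invariants $(b,k)$. Let $\Lambda_j$ and $E_{ij}$ be the sums of the exceptional curves over $M\cap D_j$ and $D_i\cap D_j$, respectively. For any $c\in\R^k$ we have
\begin{equation}\label{key}
N-\sum_jc_jS_j=\pi^*\Big(M-\sum_jc_jD_j\Big)+\sum_j(c_j-1)\Lambda_j+\sum_{i<j}(c_i+c_j)E_{ij}.
\end{equation}

\begin{lem}\label{adm}
Let $c$ be admissible.
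\begin{enumerate}
\item[(a)] We have $\varphi(x)\ge\langle c,x\rangle$ for all $x\ge0$. The vectors for which equality holds form a convex cone.
\item[(b)] Equality holds if $x_j=\mu.D_j$ for a nef class $\mu$ on $T$.
\item[(c)] Let $T_c$ be the blow-up of $T$ at the points of $M\cap D_j$ for all $j$ with $c_j=1$, and let $\tilde D_j\subset T_c$ be the proper transform of $D_j$. If the intersection matrix of the curves $\tilde D_j$, $j\ne i$, is negative semi-definite, then equality holds for $x=e_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The right-hand side of \eqref{key} is an effective divisor contracted by $\pi$. Together with the convexity of $\varphi$, this gives (a) and (b).

In (c), the divisor $G=\sum_{j\ne i}\tilde D_j$ is not big: the positive part of its Zariski decomposition is supported on $G$ and so has non-positive square. Thus $G$ lies on the boundary of the pseudo-effective cone, and some non-zero nef class on $T_c$ is orthogonal to $G$. The pull-back $\lambda$ of this class to $Y$ is orthogonal to $S_j$ for $j\ne i$. It is also orthogonal to the right-hand side of \eqref{key}, which is contracted by $Y\to T_c$. Hence $\lambda.N=c_i\,\lambda.S_i$. Since $N^2>0$, the Hodge index theorem gives $\lambda.N>0$. Therefore $\lambda.S_i>0$ and $\varphi(e_i)\le c_i$.
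\end{proof}

\begin{lem}\label{sym}
Let $k\ge2$, and let $D_1$ and $D_k$ be sections of a fibration $T\to\pp^1$ with rational fibers. If $k\ge3$, assume that $D_1,\dots,D_k$ form a chain and that $D_2\cup\dots\cup D_{k-1}$ is the support of a fiber. Then $\varphi(\bar x)=\varphi(x)$.
\end{lem}
\begin{proof}
The branch curve meets a general fiber in four points, so $X'\to\pp^1$ is an elliptic fibration with sections $S_1$ and $S_k$. Take $S_1$ as zero. Then $\sigma$ is the fiberwise multiplication by $-1$, and $S_k$ has order two. The translation by $S_k$ is a birational, hence biregular, automorphism of $X'$. It commutes with $\sigma$ and exchanges $S_1$ and $S_k$. The induced automorphism of $Y$ preserves $N$ and each fiber. If $k\ge3$, the two sections and the fiber containing $S_2$ form a tree of curves in $Y$. The path $S_1,E_{12},S_2,\dots,S_k$ in this tree must be reversed, so $S_j$ is mapped to $S_{k+1-j}$.
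\end{proof}

The following criterion is well known, cf.\ \cite[Introduction]{AN}.

\begin{lem}\label{type}
Suppose that there are odd integers $c_j$ such that $M-\sum c_jD_j$ is divisible by $4$ in $H^2(T;\Z)$, $c_j\equiv1\bmod4$ whenever $D_j$ meets $M$, and $c_i+c_j\equiv0\bmod4$ whenever $i\ne j$ and $D_i$ meets $D_j$. Then $X$ is of type I.
\end{lem}
\begin{proof}
The class \eqref{key} is divisible by $4$. Its pull-back to $X'$ is $2([N]-\sum c_j[S_j])$, and $H^2(X';\Z)$ has no torsion. Hence $[\R X]$ is divisible by $2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}
In view of Propositions \ref{polar} and \ref{torus} and Lemma \ref{epi}, we have to show that for $b\ge2$
\begin{equation}\label{goal}
\varphi(x)=\max_c\,\langle c,x\rangle,
\end{equation}
where $c$ runs over the vectors in Table \ref{answer}. For each entry of the table we construct a model satisfying \eqref{goal}. The labels $(b,k)_\I$ are justified at the end of the proof.

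All our surfaces $T$ are toric, so nef divisors on them have no base points. Thus, if the class $-2K_T-\sum D_j$ is nef and has positive square, a general curve $M$ in this class completes $\sum D_j$ to a model. Its genus is found by adjunction.

\subsection*{The plane and Hirzebruch surfaces}
Denote by $F$ the fiber class of $\FF_n$. For $k=1$ we take the following models.
\begin{itemize}
\item For $b=2$: $T=\FF_1$, $D_1\sim2H$, where $H$ is a section of square $1$, and $M\sim D_1+2F$.
\item For $b=3$: $T=\pp^2$, $D_1$ is a conic, and $M\sim2D_1$.
\item For $4\le b\le10$: $T=\FF_{|b-6|}$, $D_1$ is a section of square $6-b$, and $M\sim3D_1+(2b-8)F$. This class is nef, as $M.D_1=10-b$.
\item For $(6,1)_\I$: $T=\pp^2$, $D_1$ is a line, and $M\sim5D_1$.
\end{itemize}
In each case $M-cD_1$ is zero or a positive multiple of $F$, where $c$ is the number in Table \ref{answer}. So \eqref{key} gives $\varphi(1)\ge c$. The pull-back of $F$, or of a line, gives equality.

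For $(2,2)$ and $(3,2)_\I$ take $T=\FF_n$ with $n=b+1$. Let $D_2$ be the negative section, and let $D_1$ be a general member of $|D_2+4F|$. Then $M\sim2D_2+2nF$ and $M.D_2=0$, so $c=(\frac n2,2-\frac n2)$ is admissible. The nef classes $F$ and $D_2+nF$ give the vectors $x=(1,1)$ and $x=(4,0)$. By Lemma \ref{adm}, $\varphi(x)\ge\langle c,x\rangle$, with equality for $x_1\ge x_2$. Lemma \ref{sym} now gives \eqref{goal}.

\subsection*{Toric chains}
In the remaining cases $k\ge2$, and $D_1,\dots,D_k$ are consecutive boundary divisors of $T$. They correspond to the vectors $v_j=(p_j,q_j)$, where $v_1=(1,0)$ and the other vectors are listed in Table \ref{fans}. In the upper part of the table the fan is completed by $(-1,0)$ and $(0,-1)$. In the lower part it is completed by $(0,-1)$ alone. Consecutive vectors have determinant $1$, so $T$ is smooth. The self-intersections are computed by the rule that the two neighbours of $v_j$ add up to $-(D_j^2)v_j$.

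\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
model & $v_j$, $1<j<k$ & $v_k$ & $D_1^2,\dots,D_k^2$ & $s_0$\\ \hline
$b\ge4$, $k=2$ & & $(b-4,1)$ & $4-b,\,0$ &\\
$b\ge4$, $k\ge3$ & $v_1+(j-1)v_k$ & $(b-4,1)$ & $3-b,[-2]_{k-3},-1,2-k$ &\\
$(5,4)_\I$ & $(3,1),(2,1)$ & $(1,1)$ & $-3,-1,-2,-1$ &\\ \hline
$(4,3)_\I$ & $(0,1)$ & $(-1,2)$ & $0,-2,0$ & $4$\\
$b=3$, $k=2$ & & $(-1,1)$ & $1,1$ & $2$\\
$b=3$, $3\le k\le5$ & $(2-j,j-1)$ & $(-1,1)$ & $0,[-2]_{k-3},-1,3-k$ & $2$\\
$b=3$, $k=6$ & $(2-j,j-1)$ & $(-1,1)$ & $0,[-2]_3,-1,-3$ & $8/3$\\
$b=2$, $k=3$ & $(-3,1)$ & $(-1,0)$ & $3,0,-3$ & $2/3$\\
$b=2$, $4\le k\le9$ & $(k-4-j,1)$ & $(-1,0)$ & $6-k,-1,[-2]_{k-4},-1,-3$ & $2/3$\\
$(2,5)_\I$ & $(-2,1),(-5,2),(-3,1)$ & $(-1,0)$ & $2,-2,-1,-2,-3$ & $4/5$
\end{tabular}
\medskip
\caption{Toric models. Here $[-2]_m$ stands for $m$ entries equal to $-2$.}\label{fans}
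\end{table}

Let $D_0$ be the sum of the one or two other boundary divisors. The class of $M$ is $2D_0+\sum_{j\ge1}D_j$, so
\begin{equation}\label{deg}
M.D_j=D_j^2+3\quad(j=1,k),\qquad M.D_j=D_j^2+2\quad(1<j<k).
\end{equation}
For the pairs $(b,k)$ allowed by the classification these numbers are non-negative and not all zero. The linear relations among the boundary divisors give $M=\sum c_jD_j$, where
\begin{align}
c_j&=1+2p_j+2q_j&&\text{in the upper part},\label{first}\\
c_j=c_j(s)&=1+2q_j+sp_j,\quad s\in\R,&&\text{in the lower part}.\label{second}
\end{align}
The coefficients \eqref{first} and $c_j(0)$ are positive. Hence $M$ is nef with $M^2>0$, and we get a model. It has the required genus $b$, since $M.(M+K_T)=M.D_0=c_1+c_k=2b-2$.

Recall that a collection of non-negative numbers, one for each ray of the fan, is the collection of degrees of a nef class on the boundary divisors if and only if the corresponding combination of the primitive vectors vanishes.

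In the upper part of Table \ref{fans}, the vector \eqref{first} is admissible and is the one listed in Table \ref{answer}. Since $p_j,q_j\ge0$, every $x\ge0$ is the vector of degrees on $D_1,\dots,D_k$ of a nef class: its degrees on the other two divisors are $\langle p,x\rangle$ and $\langle q,x\rangle$. So \eqref{goal} follows from Lemma \ref{adm}(b).

Consider the lower part, and put $c^-=c(0)$ and $c^+=c(s_0)$. The vectors of Table \ref{answer} are $c^-$ and $c^+$ if $b\ge3$. If $b=2$, they are $c^-$, $c^+$ and the reverse of $c^+$, and $c^-$ is equal to its own reverse. In the latter case $v_k=-v_1$, so Lemma \ref{sym} applies.

Both $c^-$ and $c^+$ are admissible. Indeed, their entries are positive, and the only entries smaller than $1$ are $c_k^+$ for $b=2$ and for $(b,k)=(3,6)$, and $c^+_4$ for $(2,5)_\I$. The corresponding numbers \eqref{deg} vanish. This proves the inequality $\ge$ in \eqref{goal}.

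For the opposite inequality, let $W=\{x\ge0\mid\langle p,x\rangle=0\}$. Every $x\in W$ is the vector of degrees of a nef class, whose degree on $D_0$ is $\langle q,x\rangle$. By Lemma \ref{adm}(b),
\[
\varphi(x)=\langle c^-,x\rangle=\langle c^+,x\rangle\qquad\text{for }x\in W.
\]
If $b=2$, then by symmetry we also have $\varphi(x)=\langle c^-,x\rangle$ for $\bar x\in W$. The orthant is covered by the cones
\[
P^+=\{x\ge0\mid\langle p,x\rangle\ge0\},\qquad
P^-=\begin{cases}\{x\ge0\mid\langle p,x\rangle\le0\}&\text{if }b\ge3,\\
\{x\ge0\mid\langle p,x\rangle\le0,\ \langle p,\bar x\rangle\le0\}&\text{if }b=2,\end{cases}
\]
together with the reverse of $P^+$ if $b=2$. So it is enough to prove that $\varphi(x)=\langle c^\pm,x\rangle$ on $P^\pm$, and by Lemma \ref{adm}(a) we only have to check the extremal rays.

The rays on which one of the inequalities involving $p$ becomes an equality have just been treated. Any other extremal ray is an extremal ray of the orthant, so it is spanned by a vector $e_i$ satisfying these inequalities strictly. For $P^+$ this means $p_i>0$. For $P^-$ it means $p_i<0$ and, if $b=2$, also $p_{k+1-i}<0$.

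To these vectors we apply Lemma \ref{adm}(c). By \eqref{deg}, passing from $T$ to $T_c$ replaces $D_j^2$, for each $j$ with $c_j=1$, by $-3$ if $j\in\{1,k\}$ and by $-2$ otherwise. Table \ref{rays} lists the resulting chains and the indices $i$ to be checked.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|l}
model & $c$ & $\tilde D_1^2,\dots,\tilde D_k^2$ & indices\\ \hline
$(4,3)_\I$ & $c^-$ & $-3,-2,0$ & $i=3$\\
 & $c^+$ & $0,-2,-3$ & $i=1$\\ \hline
$b=3$, $k=2$ & $c^-$ & $-3,1$ & $i=2$\\
 & $c^+$ & $1,-3$ & $i=1$\\ \hline
$b=3$, $3\le k\le6$ & $c^-$ & $-3,[-2]_{k-3},-1,3-k$ & $3\le i\le k$\\
$b=3$, $3\le k\le5$ & $c^+$ & $0,[-2]_{k-3},-1,-3$ & $i=1$\\
$b=3$, $k=6$ & $c^+$ & $0,[-2]_4,-3$ & $i=1$\\ \hline
$b=2$, $k=3$ & $c^-$ & $-3,0,-3$ & $i=2$\\
 & $c^+$ & $3,-2,-3$ & $i=1$\\ \hline
$b=2$, $4\le k\le9$ & $c^-$ & $-3,-1,[-2]_{k-4},-1,-3$ & $k-3\le i\le4$, $i\ne1,k$\\
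 & $c^+$ & $6-k,-1,[-2]_{k-3},-3$ & $i=1$ or $2\le i\le k-5$\\ \hline
$(2,5)_\I$ & $c^-$ & $-3,-2,-1,-2,-3$ & $i=2,3,4$\\
 & $c^+$ & $2,-2,-2,-2,-3$ & $i=1$
\end{tabular}
\medskip
\caption{The chains on $T_c$.}\label{rays}
\end{table}

After the $i$-th curve is deleted, each remaining connected chain, read in one of the two directions, is of one of two kinds. In a chain of the first kind, the first entry is at most $-1$ and the others are at most $-2$. Such a chain is negative definite. A chain of the second kind is $(-n,-1,-2,\dots,-2)$, with $m\ge1$ curves following the first one. Contracting these $m$ curves in turn leaves one curve of square $m-n$, so the chain is negative semi-definite if $m\le n$. The chains of the second kind that we need are as follows:
\[
\begin{array}{lll}
b=3,\ c^-: & n=k-3, & m=k-1-i\le k-4;\\
b=3,\ c^+,\ k\le5: & n=3, & m=k-2\le3;\\
b=2,\ c^-: & n=3, & m=i-2\le2\ \text{ or }\ m=k-1-i\le2;\\
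b=2,\ c^+: & n=k-6, & m=i-2\le k-7.
\end{array}
\]
Thus Lemma \ref{adm}(c) applies in all cases, and \eqref{goal} holds for all the models.

\subsection*{The deformation classes of the models}
If $(b,k)$ is not in the list \eqref{double}, there is only one deformation class with these invariants, and our model represents it. For each of the five pairs in \eqref{double} with $b\ge2$ we have two models. The one labelled I is of type I by Lemma \ref{type}, applied to the vector shown below.
\[
\begin{array}{l|c|c|c|c|c}
(b,k)&(2,5)&(3,2)&(4,3)&(5,4)&(6,1)\\ \hline
\text{vector for Lemma \ref{type}}&(1,3,5,3,1)&(1,1)&(1,3,5)&(3,9,7,5)&(5)\\
\varphi(1,\dots,1),\text{ model I}&13&2&9&24&5\\
\varphi(1,\dots,1),\text{ other model}&11&4&11&26&3
\end{array}
\]
(The class $M-\sum c_jD_j$ equals $4F$ for $(3,2)$ and vanishes in the other four cases.) By Lemma \ref{epi}, the number $\varphi(1,\dots,1)$ is a deformation invariant, independent of the numbering of the spheres. Hence the other model represents the other deformation class. This completes the proof of Theorem \ref{main}.
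\qed

\begin{proof}[Proof of Corollary \ref{sum}]
By Theorem \ref{main}, the optimal constant is the minimum of $\max_c\langle c,x\rangle$ on the simplex $\{x\ge0,\ \sum x_j=1\}$. It is at least $1$ by Proposition \ref{easy}. If there is only one vector $c$, the minimum is its smallest entry. In the remaining cases take $x=\frac12(e_1+e_k)$. This gives the value $1$ for $b=2$ and for $(3,2)_\I$, the value $2$ for the other classes with $b=3$, and the value $3$ for $(4,3)_\I$. The last two values are minimal, because the segment joining the two vectors $c$ contains $(2,3,\dots,k,2)$ and $(3,3,3)$, respectively.
\end{proof}

\section{Area cones: further remarks and questions}

\begin{rmk}\label{others}
The definition of $\AAA(X)$ and the results of Section \ref{s-def} apply to any non-empty real locus. If $\R X$ consists of spheres, then \eqref{exist} shows that $A$ maps the nef cone of $Y$ onto the closed orthant, so all collections of positive areas occur. If $\R X$ is a pair of tori, the tori are homologous and have equal areas, as noted in \cite{IM}. If $\R X$ is connected, there is nothing to compare. Together with Theorem \ref{main}, this describes the area cone of every real K3-surface.
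\end{rmk}

\begin{exa}
Let $\R X$ consist of a surface of genus $6$ and five spheres, as for one of the maximal real quartics in $\pp^3$. Here $c=(3,9,15,21,7)$. By the rearrangement inequality, numbers $y$ and $x_1\ge\dots\ge x_5>0$ are the areas of the components of such a surface if and only if
\[
y>3x_1+7x_2+9x_3+15x_4+21x_5.
\]
For spheres of unit area this reads $y>55$, whereas the inequalities of \cite{IM} give $y>5$.
\end{exa}

In the toric models the numbering of the spheres comes from the chain $S_1,E_{12},S_2,\dots,S_k$ in $Y$, which resolves a log terminal singularity of index two, see \cite{AN}. The curves $E_{j,j+1}$ are holomorphic only after the rotation.

\begin{que}
Can this numbering, and the coefficients in Table \ref{answer}, be recovered from real curves in $X$, for instance from the simple Harnack curves of \cite{IM}?
\end{que}

\begin{que}
The quadratic inequality of \cite[Proposition 2.1]{IM} also involves the volume $\int_X\alpha\wedge\alpha$. Which values can this volume take for a given vector of $\AAA(X)$?
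\end{que}

\end{document}
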